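\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{}[thm]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\co}{co}
\newcommand{\ba}{\backslash}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\dY}{$\Delta$\nobreakdash-$Y$}
\newcommand{\Yd}{$Y$\nobreakdash-$\Delta$}

\begin{document}
\title{A short proof that excluded minors are almost fragile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an excluded minor for representability over a partial field $\PP$, and let $N$ be a $3$-connected strong stabilizer that is a minor of $M$. We give a short proof that, up to duality and one \dY\ exchange, either $r(M)\le r(N)+7$ or $M$ has two elements whose deletion leaves an $N$-fragile matroid. This is a theorem of Brettell, Clark, Oxley, Semple, and Whittle, who assert further that the fragile matroid can be taken to be $3$-connected. We prove this too, except when $M$ is essentially $N$ with a spike attached. In that case their argument has a gap, and our fragile matroid has one series pair. We exclude the case whenever $\PP$ has a homomorphism to a field with at most five elements.
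\end{abstract}

\maketitle

\section{Introduction}

Complete lists of excluded minors are known for the binary \cite{Tutte}, ternary \cite{Bixby79,Seymour}, quaternary \cite{GGK}, and near-regular \cite{HMZ} matroids. The last two proofs follow a common plan. One fixes a minor $N$ that controls representations, deletes two elements $a$ and $b$ from the excluded minor $M$ while keeping $N$, and pastes representations of $M\ba a$ and $M\ba b$ into one matrix. This matrix fails to represent $M$, and its failure is played off against the minimality of $M$. Mayhew, Whittle, and van Zwam \cite{MWZ} developed the plan for an arbitrary partial field and strong stabilizer.

A matroid is \emph{$N$-fragile} if it has an $N$-minor and no element can be both deleted and contracted while keeping an $N$-minor. The theme of Brettell, Clark, Oxley, Semple, and Whittle \cite{BCOSW} is that an excluded minor much larger than $N$ is two elements away from being $N$-fragile; see also their sequel \cite{BOSW}. We prove the following, deferring the remaining definitions to the next section.

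\begin{thm}\label{main}
Let $M$ be an excluded minor for the class of $\PP$-representable matroids, where $\PP$ is a partial field. Suppose $M$ has an $N$-minor, where $N$ is a $3$-connected strong $\PP$-stabilizer with at least four elements. Then, for some $M_1$ obtained from $M$ by at most one \dY\ or \Yd\ exchange, and some $(M',N')\in\{(M_1,N),(M_1^*,N^*)\}$, the matroid $M'$ is an excluded minor with an $N'$-minor, and one of the following holds:
\begin{itemize}
\item[(i)] $r(M')\le r(N')+7$;
\item[(ii)] $M'\ba a,b$ is $3$-connected and $N'$-fragile for some pair $\{a,b\}$; or
\item[(iii)] $M'$ has a spike-like $3$-separator containing all but at most one of the elements outside some $N'$-minor, and, for some pair $\{a,b\}$, the matroid $M'\ba a,b$ is $N'$-fragile and is a single-element series extension of a $3$-connected matroid.
\end{itemize}
If every $\PP$-representable matroid is $\GF(q)$-representable, then {\rm(iii)} can be omitted on replacing $7$ by $\max\{7,q+2\}$ in {\rm(i)}.
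\end{thm}

Theorem~1.1 of \cite{BCOSW} is this statement without outcome (iii). It also assumes that $N$ is non-binary, and lists the outcome $|E(M')|\le|E(N')|+9$, which implies (i) up to duality. Taking $q\le5$, we recover that theorem exactly for every partial field with a homomorphism to a field of order at most five. These include $\GF(5)$, the dyadic partial field, $\mathbb U_2$, and $\mathbb H_5$, which are the cases that motivate \cite{BCOSW}.

\emph{For a general partial field, Theorem~\ref{main} falls short of the statement in \cite{BCOSW} by the one series pair in outcome {\rm(iii)}.} That outcome is ruled out there by Lemma~7.2, but the proof of the lemma applies an earlier result whose hypothesis fails. Remark~\ref{gap} gives the details. We do not know whether outcome (iii) is needed.

The proof in \cite{BCOSW} tracks an incriminating $2\times2$ submatrix through a series of pivots, and analyses confining sets, paths of $3$-separations, and strengthened and bolstered bases. We replace the submatrix by a flat $F$ of $M\ba a,b$ of rank $r(M)-2$. No element of $F$ can be contracted keeping both $N$ and $3$-connectivity up to parallel classes. An element of $F$ that can be deleted in the dual sense is a coloop of the restriction to $F$. Two uncrossing lemmas turn these facts into fragility, unless a certain $5$-element cocircuit is present. In that case we replace $a$ or $b$ by a third element, keeping the same matrix.

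Like \cite{BCOSW}, we take our first pair from the theorem of Brettell, Whittle, and Williams \cite{BWW} on detachable pairs. We use no result of \cite{BCOSW}, but several ideas come from earlier work. Lemma~\ref{companion} is the pasting argument of \cite{GGK,HMZ,MWZ}. Lemma~\ref{structure} is a basis-free form of the analysis of strong elements in \cite[Section~3]{BCOSW}, and the idea of changing one member of the pair comes from Section~8 of that paper. Uncrossing a minimal vertical $3$-separation is a standard technique \cite{OSW,BS}. Lemma~\ref{twolines} is close to arguments in \cite{Hall,DGJSS,DS}, and the configuration met in Lemma~\ref{cocircuit} is a segment--cosegment pair in the sense of \cite{HM}.

\section{Preliminaries and the main theorems}

Our terminology follows Oxley \cite{Oxley}. Throughout, $N$ is a $3$-connected matroid with at least four elements, so it is simple and cosimple. Whenever a minor is written as $Q/C\ba D$, we take $C$ to be independent and $D$ to be coindependent.

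\subsection*{Connectivity}

A set $X$ is \emph{$3$-separating} if $\lambda(X)\le2$. If $X$ and $Y$ are $3$-separating in a $3$-connected matroid, and at least two elements avoid $X\cup Y$, then $X\cap Y$ is $3$-separating. We refer to this as \emph{uncrossing}. By \emph{orthogonality}, a circuit and a cocircuit never have exactly one common element. A \emph{quad} is a $4$-element set that is both a circuit and a cocircuit.

The first part of the next lemma is Bixby's Lemma \cite{Bixby82}, the second is elementary, and the third is \cite[Lemma~3.8]{Whittle}.

\begin{lemma}\label{standard}
Let $e$ be an element of a $3$-connected matroid $H$.
\begin{itemize}
\item[(i)] At least one of $\si(H/e)$ and $\co(H\ba e)$ is $3$-connected.
\item[(ii)] If $e$ is in a rank-$2$ set with at least four elements, then $H\ba e$ is $3$-connected.
\item[(iii)] If $e$ is in a rank-$3$ cocircuit $X$, and $\cl(X)-e$ contains a triangle of $H/e$, then $\si(H/e)$ is $3$-connected.
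\end{itemize}
\end{lemma}

We allow a series class to have just one element. A connected matroid is \emph{$3$-connected up to series classes} if each of its $2$-separations has a side contained in a series class. For a connected matroid with an $N$-minor, this holds if and only if the cosimplification is $3$-connected.

\begin{lemma}\label{extend}
Let $e$ be an element of a matroid $Q$ that is neither a loop nor a coloop. Suppose $Q\ba e$ has an $N$-minor and is $3$-connected up to series classes, and none of its series classes spans $e$. Then $Q$ is $3$-connected up to series classes, and each series pair of $Q$ is a series pair of $Q\ba e$.
\end{lemma}

\begin{proof}
Let $(X\cup e,Y)$ be a $2$-separation of $Q$, where $e\notin X$. As $Q\ba e$ is connected, $\lambda_{Q\ba e}(X)=1$ and $e\in\cl(X)$. So $X$ is not contained in a series class of $Q\ba e$, and hence $Y$ is. Since $e\in\cl(X)$, the set $Y$ lies in a series class of $Q$. The last assertion holds because $Q\ba e$ has no coloops.
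\end{proof}

\subsection*{Retaining an $N$-minor}

An element $e$ of $Q$ is \emph{deletable} if $Q\ba e$ has an $N$-minor, \emph{contractible} if $Q/e$ has an $N$-minor, and \emph{flexible} if it is both. For a $3$-connected matroid $H$, let $V(H)$ be the set of contractible elements $e$ for which $\si(H/e)$ is $3$-connected. These are the vertically $N$-contractible elements of \cite{Costalonga}. Dually, let $V^*(H)$ be the set of deletable elements $e$ for which $\co(H\ba e)$ is $3$-connected. By Bixby's Lemma, every flexible element is in $V(H)\cup V^*(H)$.

Each $2$-separation of a matroid has a side containing at most one element of any given $N$-minor. The following is well known.

\begin{lemma}\label{twosep}
Let $(X,Y)$ be a $2$-separation of a connected matroid $Q$ that has an $N$-minor with at most one element in $X$, and let $x\in X$. If $x\notin\cl(Y)$, then $Q/x$ has an $N$-minor with at most one element in $X$. If $x\in\cl(X-x)$, then $Q\ba x$ has an $N$-minor.
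\end{lemma}

\begin{proof}
Write $Q=Q_X\oplus_2Q_Y$, so that $Q_Y$ has an $N$-minor. In the respective cases, the basepoint is neither a loop nor a coloop of $Q_X/x$, or of $Q_X\ba x$. So $Q/x$, or $Q\ba x$, has a minor isomorphic to $Q_Y$ on $Y$ and one further element.
\end{proof}

\subsection*{Representation theory}

A \emph{partial field} $\PP=(R,\Gamma)$ consists of a commutative ring $R$ and a group $\Gamma$ of units of $R$ containing $-1$. Let $Q$ be a rank-$r$ matroid, and let $A$ be an $r\times E(Q)$ matrix over $R$. An $r$-element set $Z$ is \emph{bad} if either $Z$ is a basis and $\det A[Z]\notin\Gamma$, or $Z$ is not a basis and $\det A[Z]\ne0$. The matrix $A$ \emph{represents} $Q$ if there are no bad sets. In that case, the columns of each circuit satisfy a linear relation with all coefficients in $\Gamma$.

Two matrices are \emph{equivalent} if they differ by scaling columns by members of $\Gamma$ and multiplying on the left by a matrix with determinant in $\Gamma$. If a basis $B$ is not bad, then $A$ is equivalent to a matrix in \emph{standard form}, one in which the columns in $B$ form an identity matrix. In standard form these notions become the usual ones \cite{MWZ}; in particular, equivalence becomes row and column scaling.

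For $C\subseteq B$ and $D\subseteq E(Q)-B$, removing from a standard form the rows of $C$ and the columns of $C\cup D$ gives the matrix \emph{induced} on $Q/C\ba D$. Its bad sets are the sets $Z-C$, where $Z$ is a bad set containing $C$ and avoiding $D$.

A $\PP$-representable matroid $N$ is a \emph{strong $\PP$-stabilizer} if, whenever $Q$ is $3$-connected and $\PP$-representable and $Q/C\ba D\cong N$, each representation of $Q/C\ba D$ is induced by exactly one representation of $Q$, up to equivalence. The same conclusion then holds for every $\PP$-representable $Q$ obtained from a $3$-connected matroid by series and parallel extensions. Indeed, each series pair meets $C$, each parallel pair meets $D$, and a representation extends uniquely across a series or parallel extension.

Excluded minors for $\PP$-representability are $3$-connected. Both they and the strong stabilizers are closed under duality.

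\subsection*{Delta-wye exchange and detachable pairs}

For the definition of the \dY\ exchange and its dual, see \cite{OSV}. If $Q'$ is obtained from $Q$ by a \Yd\ exchange on an independent triad $\{e,f,g\}$, then
\begin{equation}\label{yd}
Q'\ba f,g\cong Q/f\ba e.
\end{equation}

\begin{thm}[{\cite[Theorem~1.1]{OSV}}]\label{osv}
The excluded minors for $\PP$-representability are closed under \dY\ exchanges on coindependent triangles and \Yd\ exchanges on independent triads.
\end{thm}

A pair $\{a,b\}$ is \emph{$N$-detachable} in $Q$ if $Q\ba a,b$ or $Q/a,b$ is $3$-connected with an $N$-minor. A \emph{spike-like $3$-separator} is an exactly $3$-separating set that is partitioned into three or more pairs, called \emph{legs}, such that the union of any two legs is a quad.

\begin{thm}[{\cite[Theorem~1.1]{BWW}}]\label{bww}
Let $Q$ be a $3$-connected matroid with an $N$-minor, where $|E(Q)|\ge|E(N)|+10$. Then either some matroid obtained from $Q$ by at most one \dY\ or \Yd\ exchange has an $N$-detachable pair, or $Q$ has a spike-like $3$-separator containing all but at most one of the elements outside some $N$-minor.
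\end{thm}

\subsection*{The main theorems}

From now on, $M$ is an excluded minor for $\PP$-representability and $N$ is a strong $\PP$-stabilizer. Our first theorem handles detachable pairs. It requires no further exchange and no passage to the dual.

\begin{thm}\label{pairthm}
Suppose $r(M)\ge r(N)+8$ and $r^*(M)\ge r^*(N)+8$, and $M\ba a,b$ is $3$-connected with an $N$-minor. Then either $M\ba a,b$ is $N$-fragile, or there are elements $d\in\{a,b\}$ and $v\notin\{a,b\}$ such that $M\ba d,v$ is $3$-connected and $N$-fragile.
\end{thm}

The second handles the other outcome of Theorem~\ref{bww}.

\begin{thm}\label{spikethm}
Suppose $r(M)\ge r(N)+8$ and $r^*(M)\ge r^*(N)+8$, and no \Yd\ exchange on $M$ gives a matroid with an $N$-detachable pair. Suppose also that $M$ has a spike-like $3$-separator containing all but at most one of the elements outside some $N$-minor. Then, for some pair $\{a,b\}$, the matroid $M\ba a,b$ is $N$-fragile and is a single-element series extension of a $3$-connected matroid. If every $\PP$-representable matroid is $\GF(q)$-representable, then $r^*(M)\le r^*(N)+q+2$.
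\end{thm}

Section~\ref{secbad} contains the representation theory, and Section~\ref{secflaps} the connectivity theory. We prove Theorem~\ref{pairthm} in Section~\ref{secpair} and Theorem~\ref{spikethm} in Section~\ref{secspike}, and combine them in Section~\ref{secmain}.

\section{Bad sets}\label{secbad}

A coindependent pair $\{a,b\}$ in a loopless matroid $Q$ is \emph{admissible} if $\si(Q\ba a,b)$ has an $N$-minor, is $3$-connected up to series classes, and has no non-trivial series class that spans $a$ or $b$.

A \emph{companion matrix} for a coindependent pair $\{a,b\}$ of $M$ is an $r(M)\times E(M)$ matrix over $R$ such that every bad set contains both $a$ and $b$. Such a matrix induces representations of $M\ba a$ and $M\ba b$. It has at least one bad set, as $M$ is not representable.

\begin{lemma}\label{companion}
\leavevmode
\begin{itemize}
\item[(i)] Every admissible pair of $M$ has a companion matrix.
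\item[(ii)] Let $A$ be a companion matrix for $\{a,b\}$. If $\{a,b\}$ is admissible in a proper minor $M/C\ba D$, then no bad set contains $C$ and avoids $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{a,b\}$ be admissible in a minor $Q$ of $M$, and fix an $N$-minor $N_0$ of $Q\ba a,b$, together with the sets that are contracted and deleted to obtain it. By Lemma~\ref{extend}, each of $Q\ba a,b$, $Q\ba a$, $Q\ba b$, and $Q$ has a simplification that is $3$-connected up to series classes. So a representation of $N_0$ extends uniquely to each of these matroids that is representable.

For (i), take $Q=M$, and extend one representation of $N_0$ to $M\ba a$ and to $M\ba b$. The two extensions are equivalent on $M\ba a,b$, so we may assume they are equal there. Together they form a companion matrix.

For (ii), take $Q=M/C\ba D$. Let $A_1$ be the matrix that $A$ induces on $Q$, and let $A_2$ be a representation of $Q$ that agrees with $A_1$ on $N_0$. Put both in standard form relative to a basis of $Q\ba a,b$. They are equivalent on $Q\ba a$, so after scaling they agree outside column $a$. They are also related by a scaling on $Q\ba b$. This scaling fixes their common part on the connected matroid $Q\ba a,b$, so it multiplies all rows by the same factor. Hence the two columns labelled $a$ differ by a factor in $\Gamma$. Thus $A_1$ is equivalent to $A_2$, and has no bad sets.
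\end{proof}

Given a companion matrix for $\{a,b\}$ and a bad set $Z$, we write
\[
H=M\ba a,b,\qquad I=Z-\{a,b\},\qquad F=\cl_H(I),\qquad G=E(H)-F.
\]

\begin{lemma}\label{flat}
\leavevmode
\begin{itemize}
\item[(i)] The sets $I\cup a$ and $I\cup b$ are independent, so $r(F)=r(M)-2$.
\item[(ii)] Every element of $F$ is in some bad set. An element of $H$ that is in every bad set is a coloop of $H|F$.
\item[(iii)] No hyperplane of $H$ containing $F$ spans $a$ or $b$.
\item[(iv)] If $S$ is a cocircuit of $H$ avoiding $Z$, then $S\cup\{a,b\}$ is a cocircuit of $M$. The union of any two distinct such cocircuits of $H$ is $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be a circuit of $M\ba a$ or $M\ba b$. Its columns satisfy a linear relation with all coefficients in $\Gamma$. Hence $K\nsubseteq Z$, and (i) follows. Moreover, if $K-Z=\{g\}$ and $e\in K\cap Z$, then exchanging $e$ for $g$ preserves the closure of $Z$ and multiplies its determinant by a member of $\Gamma$. So $(Z-e)\cup g$ is bad.

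Applying this to the fundamental circuits of $H|F$ relative to $I$ gives (ii). A hyperplane of $H$ containing $F$ is spanned by $I\cup g$ for some $g\in G$. If it spans $a$, say, then $I\cup\{a,g\}$ contains a circuit through $a$ and $g$. Then $(Z-a)\cup g$ is a bad set avoiding $a$, a contradiction. This proves (iii).

Finally, the complement of a cocircuit of $H$ avoiding $Z$ is a hyperplane of $H$ containing $F$. By (iii), it is a hyperplane of $M$. By (i), two distinct such hyperplanes meet in $F$.
\end{proof}

\section{Flaps}\label{secflaps}

In this section, $H$ is any $3$-connected matroid with an $N$-minor. We write $E=E(H)$, $V=V(H)$, and $V^*=V^*(H)$.

A set $X\subseteq E-z$ is a \emph{flap at $z$} if $E-X$ is a flat of $H$, the set $X$ is one side of a $2$-separation $(X,Y)$ of $H/z$, and $H/z$ has an $N$-minor with at most one element in $X$. As $H$ is $3$-connected, $z\in\cl(X)\cap\cl(Y)$, and both $X$ and $X\cup z$ are exactly $3$-separating. Also $r(X)\ge3$, since $E-X$ is not spanning, and $r(Y)\ge3$, since $Y$ contains three elements of the $N$-minor. A \emph{coflap} is a flap of $H^*$ with respect to $N^*$.

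\begin{lemma}\label{flaps}
Let $N_0$ be an $N$-minor of $H/z$.
\begin{itemize}
\item[(i)] If $W\subseteq E-z$ contains at most one element of $N_0$, and $\lambda_{H/z}(W)\le1$ and $r(W\cup z)\ge3$, then $W$ contains a flap at $z$.
\item[(ii)] If $z\notin V$, then some flap at $z$ contains at most one element of $N_0$.
\item[(iii)] Let $X$ be a flap at $z$. Then $z\notin V$. For each $x\in X$, the matroid $H/z,x$ has an $N$-minor with at most one element in $X$. If $x$ is in a circuit contained in $X\cup z$, then $x$ is flexible.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the set $E-W$ is not spanning, so $E-\cl(E-W)$ contains a cocircuit, and is a flap at $z$. Now $z\notin V$ if and only if $H/z$ has a $2$-separation in which both sides have rank at least two. This and (i) give (ii) and the first assertion of (iii). The rest is Lemma~\ref{twosep} applied to $H/z$.
\end{proof}

\begin{lemma}\label{twolines}
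Let $X$ be a flap at $z$, let $f\in X-V$, and suppose that every flap at $f$ has at least $|X|$ elements. Let $L=(X\cup z)\cap\cl(\{z,f\})$. Then
\begin{itemize}
\item[(i)] $X$ is a rank-$3$ cocircuit;
\item[(ii)] $|L|\ge3$, and every element of $L$ is flexible;
\item[(iii)] $X-L\subseteq V$, and $r((X-L)\cup f)=2$; and
\item[(iv)] $H/f$ has a $2$-separation $(P,Q)$, one side of which is a flap at $f$, such that $P\cap(X\cup z)=L-f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N_0$ be an $N$-minor of $H/z,f$ with at most one element in $X$, and let $X'$ be a flap at $f$ containing at most one element of $N_0$. Put $Y=E-(X\cup z)$ and $Y'=E-(X'\cup f)$. Then $|Y\cap Y'|\ge2$. Both $X'$ and $Y'$ span $f$, and $Y\cup z$ does not, so both meet $X$. Thus
\[
W_1=X'\cap(X\cup z)\quad\text{and}\quad W_2=Y'\cap(X\cup z)
\]
are non-empty, and $|W_1|+|W_2|=|X|$.

Uncrossing $X\cup z$ and $X'\cup f$ shows that $W_1\cup f$ is $3$-separating. So is $W_2\cup f$. This is trivial if $|W_2|=1$; otherwise $|X'\cap Y|\ge|X|-|W_1|\ge2$, and we uncross $X\cup z$ and $Y'\cup f$. For each $i$, the complement of $W_i\cup f$ spans $f$, so $\lambda_{H/f}(W_i)\le1$. As $|W_i|<|X|$, Lemma~\ref{flaps}(i) gives $r(W_i\cup f)=2$.

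Hence $X\cup z$ lies on two lines through $f$. They are distinct, since $r(X)\ge3$. So $r(X)=3$ and $E-X$ is a hyperplane, proving (i). Let $P$ be the member of $\{X',Y'\}$ that contains $z$. Then (iv) holds, and $|L|\ge3$ as $P$ meets $X$. Every element of $L$ is contractible. It is therefore also deletable, being in a parallel pair once another element of $L$ is contracted. Finally, if $p\in X-L$, then $L$ contains a triangle of $H/p$, so $p\in V$ by Lemma~\ref{standard}(iii).
\end{proof}

\begin{lemma}\label{cocircuit}
If $H$ has a flap, then $H$ has a cocircuit of contractible elements, at most one of which is outside $V$.
\end{lemma}

\begin{proof}
Among all flaps, choose a smallest one $X$, at $z$ say. Since $X$ contains a cocircuit, we may assume there are distinct $f,g\in X-V$. Apply Lemma~\ref{twolines} to $f$, obtaining $L$ and $(P,Q)$. Then $g\in L$, so applying the lemma to $g$ gives the same set $L$ and a $2$-separation $(P',Q')$ of $H/g$. The set $X-L$ is collinear with $f$ and with $g$, so it consists of a single element $p\in V$. Thus $\{f,g,p\}$ spans $X$, and each of $Q$ and $Q'$ meets $X\cup z$ in $\{p\}$.

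\begin{claim}\label{shrink}
If $S$ is a $3$-separating set containing $z$ and meeting $X$, and $E-S$ spans $X$, then $S\subseteq X\cup z$.
\end{claim}

\begin{subproof}
As $X$ is a cocircuit, $r(S-X)<r(S)$. So $\lambda(S-X)\le1$, and hence $S-X=\{z\}$.
\end{subproof}

If $Q\subseteq Q'$, then $Q'$ spans $\{f,g,p\}$, and \ref{shrink} gives $P'\subseteq L$. This contradicts $r(P')\ge3$. So $U'=Q-Q'$ is non-empty, and, by symmetry, so is $U=Q'-Q$. Both sets lie in the flat $E-X$. Since $g\in\cl(\{z,f\})-\cl(U)$, we have $\lambda(U\cup g)=\lambda(U)+1$, and similarly $\lambda(U'\cup f)=\lambda(U')+1$. Now $U\cup g=P-P'$ and $U'\cup f=P'-P$, so submodularity gives
\[
\lambda(U)+\lambda(U')+2\le\lambda(P)+\lambda(P')=4.
\]
Therefore $U=\{y\}$ and $U'=\{y'\}$ for some elements $y$ and $y'$.

It follows that $|Q\cap Q'|\ge2$. Uncrossing $P\cup f$ and $P'\cup g$ shows that $E-(Q\cup Q')$ is $3$-separating, so this set is $L$, by \ref{shrink}. Hence $P=(L-f)\cup y$ and $P'=(L-g)\cup y'$.

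The elements of $L-f$ are parallel in $H/f$, so $P$ contains at most two elements of any $N$-minor of $H/f$. Thus $Q$ is not a flap at $f$, and so $P$ is. As $|P|=|X|$, we can apply Lemma~\ref{twolines} to $P$ and its element $g$. This shows that $P$ is a cocircuit and $y\in V$. By symmetry, $P'$ is a cocircuit and $y'\in V$. Now $p$, $y$, and $y'$ are distinct elements of $\cl^*(L)-L$, and $\lambda(L)=2$. So $\{p,y,y'\}$ is a triad contained in $V$.
\end{proof}

We draw two conclusions. The first is a test for fragility.

\begin{prop}\label{test}
Suppose $V\cap V^*=\emptyset$, and every circuit of deletable elements has at least two elements outside $V^*$. Then $H$ is $N$-fragile.
\end{prop}

\begin{proof}
By the dual of Lemma~\ref{cocircuit}, $H$ has no coflap, so every deletable element is in $V^*$. Suppose $z$ is flexible. Then $z\notin V$, so there is a flap $X$ at $z$, and $X\cup z$ contains a circuit through $z$. By Lemma~\ref{flaps}(iii), all the elements of this circuit are deletable. So it is contained in $V^*$, a contradiction.
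\end{proof}

The second will supply the elements we need when $H$ is not fragile.

\begin{prop}\label{span}
Let $F$ be a flat of $H$ such that $V\cap F=\emptyset$ and every element of $V^*\cap F$ is a coloop of $H|F$.
\begin{itemize}
\item[(i)] Every contractible element is in $\cl(E-F)$.
\item[(ii)] If $T$ is the only triad avoiding $F$, and $V^*\subseteq F\cup T$, then every deletable element is in $\cl^*(V^*\cup T)$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose (i) fails. Among the flaps at elements outside $\cl(E-F)$, choose a smallest one $X$, at $z$ say. As $z\in\cl(X)$, there is some $f\in X-\cl(E-F)$. Both $z$ and $f$ are in $F$, and so are outside $V$. By Lemma~\ref{twolines}, $z$ is flexible and lies in a triangle contained in $F$. Then $z\in V^*$, yet $z$ is not a coloop of $H|F$, a contradiction.

Suppose (ii) fails. In the same way, choose a smallest coflap $X$ at an element $z$ outside $\cl^*(V^*\cup T)$, and an element $f\in X-\cl^*(V^*\cup T)$. Apply the dual of Lemma~\ref{twolines}. The elements $z$ and $f$ are flexible and outside $V^*$, so they are in $V$, and hence outside $F$. Every $3$-element subset of $L$ is a triad, and $z\notin T$, so $L-F=\{z,f\}$. In particular, $L$ avoids $T$.

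Since $F$ is a flat, the circuit $X$ has an element $p\ne f$ outside $F$. Then $p\in X-L\subseteq V^*$, so $p\in T$. By orthogonality, $X-L$ contains a second element of $T$. But $r^*((X-L)\cup f)=2$, so $f\in\cl^*(T)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{pairthm}}\label{secpair}

In this section, $r(M)\ge r(N)+8$, and $H=M\ba a,b$ is $3$-connected with an $N$-minor. The pair $\{a,b\}$ is admissible. Fix any companion matrix for it and any bad set $Z$, and define $I$, $F$, and $G$ as in Section~\ref{secbad}. Let $V=V(H)$ and $V^*=V^*(H)$.

\begin{lemma}\label{structure}
\leavevmode
\begin{itemize}
\item[(i)] If $e\in V^*$ and no series class of $H\ba e$ spans $a$ or $b$, then $e$ is in every bad set.
\item[(ii)] $V\subseteq G$, and every element of $V^*\cap F$ is a coloop of $H|F$.
\item[(iii)] $|G|\ge8$, and $G$ contains at most one triad of $H$.
\item[(iv)] If $u\in V^*\cap G$, then $G$ contains a triad $\{u,x,y\}$ of $H$ such that $\{x,y\}$ is a series class of $H\ba u$, and $\{a,x,y\}$ or $\{b,x,y\}$ is a triangle of $M$.
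\item[(v)] If $V^*\cap G=\emptyset$, then $H$ is $N$-fragile.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the pair $\{a,b\}$ is admissible in $M\ba e$, so Lemma~\ref{companion}(ii) applies. Likewise, if $e\in V$, then $\{a,b\}$ is admissible in $M/e$. So $e$ is in no bad set, and $e\in G$ by Lemma~\ref{flat}(ii).

Let $e\in V^*$. If (i) applies, then $e$ is a coloop of $H|F$ by Lemma~\ref{flat}(ii). Otherwise, a series class $S$ of $H\ba e$ spans $a$ or $b$. By Lemma~\ref{flat}(iii), $S$ contains two elements $x$ and $y$ of $G$. Then $\{e,x,y\}$ is a triad, so $e$ is in no circuit of $H|F$. This proves (ii).

The matroid $H$ has an independent set of eight contractible elements, so $r(G)\ge8$ by Proposition~\ref{span}(i). Now (iii) follows from Lemma~\ref{flat}(iv).

For (iv), take $S$ as above with $e=u$. If $|S|\ge3$, then $S\subseteq V$ by the dual of Lemma~\ref{standard}(ii), and $S\cup u$ contains two triads, contradicting (iii). So $S=\{x,y\}$, as required.

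Finally, suppose $V^*\subseteq F$. Then $V\cap V^*=\emptyset$. A circuit with at most one element outside $V^*$ would lie in the flat $F$, contrary to (ii). So (v) follows from Proposition~\ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairthm}]
Suppose $H$ is not $N$-fragile. By Lemma~\ref{structure}, $G$ contains a unique triad $T=\{u,x,y\}$, where $u\in V^*\subseteq F\cup T$ and $\{x,y\}$ is a series class of $H\ba u$. We may assume that $\{b,x,y\}$ is a triangle. By Lemma~\ref{flat}(iv), $K=T\cup\{a,b\}$ is a cocircuit of $M$.

Let $W$ consist of $T$, the set $F\cap\cl(T)$, and each $t\in E(H)-T$ for which $\{a,x,t\}$ or $\{a,y,t\}$ is a triangle. As $T$ spans $b$, the set $F\cup T$ is spanning, so $|F\cap\cl(T)|\le1$ by submodularity. There is at most one choice of $t$ for each of $x$ and $y$, since two would form a triangle with $a$ that meets $K$ in one element. Hence $r^*_H(W)\le5$. But $H$ has a coindependent set of six deletable elements. So, by Proposition~\ref{span}(ii), there is an element
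\[
v\in V^*-\cl^*_H(W).
\]
Note that $v\in F-\cl(T)$.

\begin{claim}\label{notriad}
No triad of $H$ contains $\{u,v\}$.
\end{claim}

\begin{subproof}
Otherwise, $v$ is in a series pair of $H\ba u$, so $H/v\ba u$ has an $N$-minor and is $3$-connected up to series classes. Suppose one of its series classes $S$ spans $u$ in $H/v$. Then $S\cup\{u,v\}$ contains a circuit of $H$ through $u$. By orthogonality with $T$, we have $S=\{x,y\}$. As $T$ is independent, $v\in\cl(T)$, a contradiction. So, by Lemma~\ref{extend}, the cosimple matroid $H/v$ is $3$-connected. Then $v\in V\cap F$, a contradiction.
\end{subproof}

\begin{claim}\label{nospan}
No series class $S$ of $H\ba v$ spans $a$ or $b$.
\end{claim}

\begin{subproof}
If $|S|\ge3$, then $S\subseteq V\subseteq G$ by the dual of Lemma~\ref{standard}(ii). So $S=T$ and $v\in\cl^*_H(T)$, a contradiction. Thus we may suppose that $|S|=2$ and $S\cup d$ is a triangle, where $d\in\{a,b\}$. By orthogonality with $K$, the set $S$ meets $T$. As $S\cup v$ is a triad, $u\notin S$ and $S\nsubseteq W$. So, by symmetry, $S=\{x,t\}$ with $t\notin W$. Hence $d=b$, and $\{x,y,t\}$ is a triangle. But then $\co(H\ba u)$ is not simple, contradicting $u\in V^*$.
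\end{subproof}

By Lemma~\ref{structure}(i), $v$ is in every bad set. So our matrix is also a companion matrix for $\{a,v\}$ and for $\{b,v\}$. By Lemma~\ref{extend}, $M\ba a,v$ and $M\ba b,v$ are $3$-connected up to series classes, and both have $N$-minors. Assume, for a contradiction, that neither is both $3$-connected and $N$-fragile.

\begin{claim}\label{small}
For each $d\in\{a,b\}$, there is a set $S_d$ avoiding $Z$ such that $K_d=S_d\cup\{d,v\}$ is a cocircuit of $M$. Either $|S_d|=2$, or $|S_d|=3$ and two elements of $S_d$ form a triangle with $d$ or $v$.
\end{claim}

\begin{subproof}
If $M\ba d,v$ is $3$-connected, then Lemma~\ref{structure}(iv) and (v), applied to the pair $\{d,v\}$ and the same set $Z$, give a suitable triad $S_d$ of $M\ba d,v$. Otherwise, some series pair $S_d$ of $M\ba d,v$ avoids $Z$. For if not, we can cosimplify $M\ba d,v$ by contracting a non-empty subset $C$ of $Z$. Then $M/C$ is loopless by Lemma~\ref{flat}(i), and $\{d,v\}$ is admissible in it, contrary to Lemma~\ref{companion}(ii). In both cases, $K_d$ is a cocircuit by Lemma~\ref{flat}(iv).
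\end{subproof}

\begin{claim}\label{pencil}
$S_a\triangle S_b\subseteq T\subseteq S_a\cup S_b$.
\end{claim}

\begin{subproof}
By orthogonality with $\{b,x,y\}$, the set $S_b$ meets $T$. If $|S_a|=3$, then the triangle in \ref{small} meets $K$ or $K_b$, so $S_a$ meets $T\cup S_b$ by orthogonality. Hence $|T\cup S_a\cup S_b|\le7<|G|$. By Lemma~\ref{flat}(iv), no cocircuit of $H$ other than $T$ is contained in $S_a\cup S_b$.

Let $e\in K_a\triangle K_b$. By strong cocircuit elimination, $M$ has a cocircuit $K'$ with $e\in K'\subseteq(K_a\cup K_b)-v$. The set $K'-\{a,b\}$ is a non-empty union of cocircuits of $H$, so it equals $T$. Taking $e=a$ gives the second inclusion, and taking $e\in S_a\triangle S_b$ gives the first.
\end{subproof}

Since $v\in\cl^*_H(S_a)$, there is some $t\in S_a-W$, and $t\in S_b$ by \ref{pencil}. By orthogonality with $\{b,x,y\}$, the set $S_a$ contains both or neither of $x$ and $y$. If it contains neither, then \ref{pencil} gives $S_b=\{x,y,t\}$ and $S_a=\{u,t\}$. So $\{u,v,t\}$ is a triad of $H$, contradicting \ref{notriad}.

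Therefore $S_a=\{x,y,t\}$, and $S_b$ consists of $u$, $t$, and exactly one of $x$ and $y$. Up to swapping $x$ and $y$, the triangle given by \ref{small} for $S_a$ is one of
\[
\{v,x,t\},\qquad\{v,x,y\},\qquad\{a,x,t\},\qquad\{a,x,y\}.
\]
The first meets $K$ in one element, and the last meets $K_b$ in one element. The second contradicts $v\notin\cl(T)$, and the third contradicts $t\notin W$. This completes the proof.
\end{proof}

The additional information on robust elements in \cite[Theorem~8.4]{BCOSW} can be read off from Lemma~\ref{structure}.

\begin{cor}
If $H$ is $N$-fragile, then $H$ has a basis $B$ with elements $x$ and $y$ such that $B\triangle\{x,y,a,b\}$ is bad, no element of $B-\{x,y\}$ is contractible, and at most one element $u$ of $E(H)-B$ is deletable. If $u$ exists, then $u\in V^*$ and $\{u,x,y\}$ is a triad of $H$.
\end{cor}

\begin{proof}
By Lemma~\ref{flaps}(iii), $H$ has no flaps or coflaps. So the contractible elements are in $V\subseteq G$, and the deletable elements are in $V^*\subseteq I\cup G$. If there is some $u\in V^*\cap G$, take $x$ and $y$ from Lemma~\ref{structure}(iv). Then $V^*\cap G\subseteq\{u,x,y\}$, and $B=I\cup\{x,y\}$ is a basis by Lemma~\ref{flat}(iii). Otherwise, let $B=I\cup\{x,y\}$ be any basis of $H$ containing $I$.
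\end{proof}

\section{Spike-like $3$-separators}\label{secspike}

Suppose a matroid has a family of disjoint pairs, again called legs, such that the union of any two is a quad. By orthogonality,
\begin{itemize}
\item[$(*)$] a circuit or cocircuit that contains exactly one element of some leg meets every leg.
\end{itemize}

\begin{lemma}\label{leg}
Let $Q$ be a $3$-connected matroid with such a family of at least five legs, and let $\{e,e'\}$ be a leg. Then $Q'=Q\ba e/e'$ is $3$-connected, and the union of any two other legs is a quad of $Q'$.
\end{lemma}

\begin{proof}
The second assertion follows from $(*)$. Let $(X,Y)$ be a $k$-separation of $Q'$ with $k\le2$. If $X$ contains a leg, then $e\in\cl_Q(X\cup e')$ and $e'\in\cl^*_Q(X\cup e)$, so $(X\cup\{e,e'\},Y)$ is a $k$-separation of $Q$. Thus neither side contains a leg. The union of three legs has rank at most four in $Q'$, and, by $(*)$, it meets each of $X$ and $Y$ in an independent set of size three. So $\lambda_{Q'}(X)\ge3+3-4=2$, a contradiction.
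\end{proof}

\begin{proof}[Proof of Theorem~\ref{spikethm}]
Let $M/C\ba D\cong N$, where all but at most one element of $C\cup D$ is in the spike-like $3$-separator. As $|C|,|D|\ge8$, there are at least eight legs. At most one leg meets $D$ but not $C$, since two such legs would give $N$ a cocircuit with at most two elements. Choose $a,b\in D$ in distinct legs $\{a,a'\}$ and $\{b,b'\}$, taking $a$ from that exceptional leg if it exists. Call the remaining legs \emph{ordinary}. Let $H=M\ba a,b$ and $J=H/a'$.

No triad of $M$ contains $b$. Indeed, such a triad would contain $b'$ by $(*)$, so $M\ba b/b'$ would have an $N$-minor. By Lemma~\ref{leg} and \eqref{yd}, a \Yd\ exchange would then give an $N$-detachable pair.

By two applications of Lemma~\ref{leg}, $J/b'$ is $3$-connected. If $b'$ were a coloop of $J$, or in a series pair of $J$, then $(*)$ would give a triad of $M$ containing $b$. So $J$ is $3$-connected, and $H$ is a series extension of $J$ with series pair $\{a',b'\}$. For distinct ordinary legs $L$ and $L'$, the set $L\cup b'$ is a triad of $J$, and $L\cup L'$ is a quad of $J$.

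The pair $\{a,b\}$ is admissible in each of $M$, $M/a'$, and $M/b'$. Choose a companion matrix and a bad set, and define $F$ as in Section~\ref{secbad}. By Lemmas~\ref{companion}(ii) and~\ref{flat}(ii),
\begin{equation}\label{avoid}
\text{no bad set contains $a'$ or $b'$, and $a',b'\notin F$.}
\end{equation}
Let $V=V(J)$ and $V^*=V^*(J)$.

\begin{claim}\label{spikeV}
$V\cap F=\emptyset$.
\end{claim}

\begin{subproof}
Let $e\in V-b'$. It suffices to show that $\{a,b\}$ is admissible in $M/e$. By orthogonality with the triads $L\cup b'$, no triangle of $J$ contains $b'$. So $\si(H/e)$ is a series extension of $\si(J/e)$, with series pair $\{a',b'\}$. Suppose this pair spans $a$, say, in $M/e$. By $(*)$, $\{a,a',e\}$ is a triangle of $M$. Let $L$ be an ordinary leg avoiding $e$. Eliminating $a$ between this triangle and $L\cup\{a,a'\}$, and using $(*)$, we find that $L\cup e$ is a triangle. As $L\cup b'$ is a triad of $J$, the matroid $\si(J/e)$ has a cocircuit with at most two elements, a contradiction.
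\end{subproof}

\begin{claim}\label{spikeVstar}
Every element $e\in V^*-b'$ is a coloop of $H|F$.
\end{claim}

\begin{subproof}
It suffices to show that $\{a,b\}$ is admissible in $M\ba e$. The matroid $H\ba e$ is $3$-connected up to series classes. Suppose one of its series classes $S$ spans $a$, say, and let $K$ be a circuit with $a\in K\subseteq S\cup a$. By orthogonality with $\{a,a',b,b'\}$, the class $S$ contains $\{a',b'\}$. Hence any circuit of $H\ba e$ that avoids $b'$ avoids $S$.

Let $L$ be an ordinary leg avoiding $e$. It lies in such a circuit, so it avoids $K$. By $(*)$, $b'\notin K$. Eliminating $a$ between $K$ and $L\cup\{a,a'\}$ gives a circuit contained in $(S-b')\cup L$. This circuit avoids $S$, so it lies in $L$, a contradiction.
\end{subproof}

\begin{claim}\label{spikefragile}
$H$ is $N$-fragile, and neither $a'$ nor $b'$ is deletable in $H$.
\end{claim}

\begin{subproof}
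Suppose $b'$ is deletable in $J$. Two ordinary legs are series pairs of $J\ba b'$ whose union is a circuit, so their elements are flexible in $J$. Since they form a quad of $J$, these elements are in $V\cap V^*$, by Lemma~\ref{standard}(iii) and its dual. This contradicts \ref{spikeV} and \ref{spikeVstar}.

So $b'$ is not deletable in $J$, and $V\cap V^*=\emptyset$. A circuit of deletable elements of $J$ avoids $b'$, so it is a circuit of $H$. If it had at most one element outside $V^*$, then it would lie in $F$, contrary to \ref{spikeVstar}. Thus $J$ is $N$-fragile by Proposition~\ref{test}. As $H$ is obtained from $J$ by adding $a'$ in series with $b'$, the claim follows.
\end{subproof}

Finally, suppose that $M\ba a$ is represented over $\GF(q)$, and that $|D|\ge q+3$. We identify elements with their vectors. By \ref{spikefragile}, $a',b'\notin D$. So, by the choice of $a$, there are $q$ ordinary legs $\{c_i,d_i\}$ with $c_i\in C$ and $d_i\in D$. Let $P$ be their union.

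These legs and $\{b,b'\}$ span lines that are pairwise coplanar, with no three coplanar. So the lines share a point, spanned by a vector $p$. As $P$ has rank and corank at most $q+1$, the space
\[
U=\langle P\rangle\cap\langle E(M\ba a)-P\rangle
\]
has dimension at most two. It contains $p$.

Let $X$ contain one element of each leg in $P$. By $(*)$, $X\cup\{b,b'\}$ is independent, so $\langle X\rangle$ is a hyperplane of $\langle P\rangle$ avoiding $p$. Hence $U\cap\langle X\rangle$ has dimension $\dim U-1\le1$. This subspace determines the minor $H/X\ba(P-X)$.

For $X=\{c_1,\dots,c_q\}$, let the subspace be spanned by $w=\sum_i\mu_ic_i$, which may be zero. Scale each $d_i$ so that $c_i=d_i+\alpha_ip$ for some scalar $\alpha_i$. Two of the $q+1$ partial sums of $\sum_i\mu_i\alpha_i$ are equal, so $\sum_{i\in S}\mu_i\alpha_i=0$ for some non-empty set $S$. Then
\[
w=\sum_{i\in S}\mu_id_i+\sum_{i\notin S}\mu_ic_i.
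\]
So replacing $c_i$ by $d_i$ in $X$, for all $i\in S$, does not change the minor. Each such $c_i$ is therefore flexible in $H$, contradicting \ref{spikefragile}. We conclude that $r^*(M)-r^*(N)=|D|\le q+2$.
\end{proof}

\begin{remark}\label{gap}
Lemma~7.2 of \cite{BCOSW} asserts that $|E(M)|\le|E(N)|+5$ in this situation, for every $\PP$. Its proof deletes $a$ and $b$ from distinct legs, takes a basis $B$ and an incriminating set $\{x,y,a,b\}$, and picks an element $u\in\{a',b'\}\cap B$. It then applies to $M/u$ a lemma that requires $u\notin\{x,y\}$. However, $B\triangle\{x,y,a,b\}$ is a bad set, so it avoids $u$, by \eqref{avoid}. Thus $u$ is always one of $x$ and $y$, and the lemma does not apply.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{secmain}

\begin{proof}
Assume that (i) holds for no choice of $(M',N')$. Then $r(M)\ge r(N)+8$ and $r^*(M)\ge r^*(N)+8$, so Theorem~\ref{bww} applies to $M$.

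Suppose some $M_1$, obtained from $M$ by at most one exchange, has an $N$-detachable pair. By Theorem~\ref{osv}, $M_1$ is an excluded minor. For some $(M',N')\in\{(M_1,N),(M_1^*,N^*)\}$, deleting the pair from $M'$ leaves a $3$-connected matroid with an $N'$-minor. By assumption, the rank and corank of $M'$ each exceed those of $N'$ by at least eight. So (ii) holds by Theorem~\ref{pairthm}.

Otherwise, $M$ satisfies the hypotheses of Theorem~\ref{spikethm}, so (iii) holds for $(M,N)$. If every $\PP$-representable matroid is $\GF(q)$-representable, then that theorem also gives $r(M^*)\le r(N^*)+q+2$, which proves the final assertion.
\end{proof}

\end{document}
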